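\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Subset-Sum Rank: Powers and Factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subset-sum rank of a finite set $A$ is the least size of a set whose
subset sums include every element of $A$. We give an asymptotic solution to the
problem of Myerson and Moulton on the rank of $\{1,2,4,\dots,2^{n-1}\}$, for
which the known bounds had orders $n/\log n$ and $n$: the answer is
$(2+o(1))n/\log_2 n$. More generally, we find an asymptotic formula for the rank
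of $\{1,r,\dots,r^{n-1}\}$ that is uniform in the integer $r\ge2$. For $r=n$ it
gives $(3/4+o(1))n$, whereas the best previous lower bound had leading term
$2n/3$. We also show that the first $n$ factorials have rank $(2/3+o(1))n$, and
that for powers of an algebraic number the rank is governed by the Mahler
measure. The proofs use lines in a finite plane, Diophantine approximation and
heights of rational subspaces.
\end{abstract}

\section{Introduction}

For a finite set $B$ of numbers, let $\Sigma(B)$ denote the set of sums of
subsets of $B$. Much of additive number theory describes $\Sigma(B)$ for a given
$B$. In the opposite direction, one can prescribe a set $A$ and look for a small
$B$ with $A\subseteq\Sigma(B)$. The \emph{subset-sum rank} of $A$ is
\[
  \rk(A)=\min\{|B| : B\subset\CC,\ A\subseteq\Sigma(B)\}.
\]
Binary expansion shows that a slowly growing sequence of integers has small
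rank (see also Mills \cite{Mills}), while a sequence that grows fast enough
admits no saving at all \cite{Moulton}. Geometric progressions and factorials
lie between these extremes.

The systematic study of rank was begun by Moulton \cite{Moulton}, in response to
a question of Myerson on the powers of $2$, and was continued by Develin
\cite{Develin}. The basic problem is to estimate
\[
  R_r(n)=\rk\{1,r,\dots,r^{n-1}\}.
\]
Any saving for $r=2$ must come from cancellation. Indeed, if
$0\le b_1\le\dots\le b_m$ represent $1,2,\dots,2^{n-1}$, then induction on
$i\le n$ gives $m\ge i$ and $b_i\le 2^{i-1}$. On the other hand, the four numbers
$-5,1,7,9$ represent $1,2,4,8,16$.

Our lower bounds allow complex $B$, and our constructions take $B$ inside the
additive group generated by $A$. Thus, for $A\subset\Z$, the results below are
the same whether $B$ is required to be integral, rational or real.

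\paragraph{Powers of a fixed integer.}

For integers $r,n\ge 2$, Moulton \cite{Moulton} proved that
$R_r(n)\ge n/\log_r((r-1)n)$. Lovitz and Steffan \cite{LS} extended the case
$r=2$ to all sequences that at least double in modulus at each step, and applied
this to the stabilizer rank of quantum states. The stronger bound
$R_r(n)\ge(2-o(1))n/\log_r n$ was announced by Moulton \cite{Moulton19} for
$r=2$, and proved by Grozev \cite{Grozev} for every fixed $r>1$. As far as we
know, all earlier upper bounds are linear in $n$, leaving open whether the
\emph{limiting rank} $\lim_{n} R_r(n)/n$ is positive. We show that it is zero,
and that the last lower bound is sharp.

\begin{theorem}\label{thm:fixed}
For every fixed integer $r\ge2$,
\[
  R_r(n)=\frac{2n}{\log_r n}+O\Bigl(\frac{n\log\log n}{\log^2 n}\Bigr).
\]
\end{theorem}

\paragraph{Powers of a growing integer.}

Now let $r$ depend on $n$. The relevant parameter is
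\[
  \lambda=\log_r\sqrt n .
\]
For fixed $\lambda$, Grozev \cite{Grozev} proved that
$R_r(n)\ge(1-o(1))n/(1+\lambda)$. When $r=n$ this gives the constant $2/3$,
improving the constant $1/2$ that follows from Moulton's bound and appears in
Problem~6 of the 2021 International Mathematical Olympiad.

It turns out that the constant $1/(1+\lambda)$ is correct exactly when $\lambda$
is an integer. Let $f$ be the function on $[0,\infty)$ that equals
$1/(1+\lambda)$ at the integers and is linear between them, so that
\[
  f(\lambda)=\frac{2j-\lambda}{j(j+1)}
  \qquad\text{for } j-1\le\lambda\le j,\quad j=1,2,\dotsc.
\]
In the next two theorems $o(1)$ tends to zero as $n\to\infty$, uniformly in $r$.

\begin{theorem}\label{thm:upper}
For all integers $r\ge2$ we have $R_r(n)\le(1+o(1))f(\lambda)n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all integers $r\ge2$ we have $R_r(n)\ge(1-o(1))f(\lambda)n$.
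\end{theorem}

In particular, $\{n,n^2,\dots,n^n\}$ has rank $(3/4+o(1))n$.

\paragraph{Factorials.}

Develin \cite{Develin} showed that $\{1!,\dots,n!\}$ has rank at least
$(1/2-o(1))n$. Grozev \cite{Grozev} raised this to $(2/3-o(1))n$, and obtained
the same bound for the primorials $2,\,2\cdot3,\,2\cdot3\cdot5,\dotsc$. These
sequences grow at much the same rate as the powers of $n$. Nevertheless their
rank is smaller, and Grozev's bound is sharp for both.

\begin{theorem}\label{thm:factorial}
If $r_1<\dots<r_n$ are positive integers with $r_n\le n^{1+o(1)}$, then
\[
  \rk\{r_1,\ r_1r_2,\ \dots,\ r_1r_2\dotsm r_n\}=(2/3+o(1))n.
\]
\end{theorem}

\paragraph{Powers of an algebraic number.}

Let $\alpha$ be algebraic, with primitive minimal polynomial $P\in\Z[t]$. Its
\emph{Mahler measure} is
$M(\alpha)=\exp\int_0^1\log|P(e^{2\pi i\theta})|\,d\theta$. For instance,
$M(p/q)=\max(|p|,|q|)$ for a fraction in lowest terms. By Kronecker's theorem,
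$M(\alpha)>1$ unless $\alpha$ is zero or a root of unity.

\begin{theorem}\label{thm:algebraic}
For every fixed algebraic number $\alpha$ with $M(\alpha)>1$,
\[
  R_\alpha(n)=\bigl(2\log M(\alpha)+o(1)\bigr)\frac{n}{\log n}.
\]
\end{theorem}

\paragraph{Ideas and techniques.}

Place numbers $x_1,\dots,x_k$ at points of a finite plane of order about
$\sqrt k$. If we add up the sums along $t$ lines through the $i$th point, then
$x_i$ is counted $t$ times and every other number at most once. This is the
identity behind the inversion of the finite Radon transform. It shows that
$(1+o(1))k$ numbers represent all multiples $tx_i$ with $|t|\le s$, provided
$s=o(\sqrt k)$, and the upper bound in Theorem~\ref{thm:fixed} follows at once.
The quantity $2n/\log_2 n$ is familiar from coin weighing \cite{ER,Lindstrom,CM}.
There one needs zero-one vectors with distinct subset sums, whereas here a
linear form must take prescribed values on the vectors.

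The remaining upper bounds are proved by linear algebra. We cut a sequence into
short pieces, and place each piece in the span of a few integer vectors with
entries at most $n^{1/2+o(1)}$. For Theorem~\ref{thm:upper} these vectors come
from Pad\'e approximation.

For lower bounds, zero-one matrices and their determinants were already used in
\cite{Moulton,Grozev}. We express such estimates through the height of a
rational subspace, in the sense of Schmidt \cite{Schmidt}. The additional
ingredient in Theorem~\ref{thm:lower} is that a representation of a geometric
progression can be shifted. We follow the height of the space spanned by the
first $i$ shifts as $i$ increases.

\paragraph{Organisation of the paper.}

Section~\ref{sec:fixed} treats a fixed ratio and introduces the two basic tools.
Section~\ref{sec:growing} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}.
Factorials and algebraic ratios are the subjects of
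Sections~\ref{sec:factorial} and~\ref{sec:algebraic}, and
Section~\ref{sec:conclusion} lists some questions that remain.

\section{Powers: fixed ratio}\label{sec:fixed}

In constructions we may let $B$ be a list with repetitions. To see this, suppose
that we append to a set $B$ a second copy of a non-zero $x\in B$. Every resulting
subset sum is still available if we append $2x$ instead. So we can keep doubling
the new element until it lies outside $B$. Treating the entries one at a time,
and discarding zeros, turns any list into a set that is no larger and loses no
subset sums.

\paragraph{Lines in a plane.}

All of our upper bounds rest on the following lemma.

\begin{lemma}\label{lem:lines}
Let $x_1,\dots,x_k\in\CC$ and let $s$ be a positive integer. There is a list of
at most $k+2s(\sqrt k+s)+1$ integer combinations of $x_1,\dots,x_k$ whose subset
sums include $tx_i$ for every $i$ and every integer $t$ with $|t|\le s$.
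\end{lemma}

\begin{proof}
By Bertrand's postulate there is a prime $q$ with
$\max(\sqrt k,s)\le q\le 2\max(\sqrt k,s)$. Identify the indices $1,\dots,k$ with
distinct points of $\F_q^2$, and fix $s$ directions in this plane. For each of
the $sq$ lines $\ell$ in these directions put $y_\ell=\sum_{i\in\ell}x_i$. Let
$B_0$ be the list of all $y_\ell$ and all $-x_i$.

Given $i$ and $0\le t\le s$, take $t$ of our lines $\ell_1,\dots,\ell_t$ through
$i$. Then
\[
  tx_i=\sum_{a=1}^t y_{\ell_a}
  +\sum_{a=1}^t\ \sum_{h\in\ell_a,\ h\ne i}(-x_h).
\]
The lines meet only at $i$, so no entry of $B_0$ is used twice. Finally, append
$-\sigma$, where $\sigma$ is the sum of all entries of $B_0$. If $z$ is a subset
sum of $B_0$ then so is $\sigma-z$, and hence $-z$ is a subset sum of the longer
list. This covers negative $t$.
\end{proof}

\paragraph{Heights.}

A subspace $W\subseteq\R^N$ is \emph{rational} if it is spanned by integer
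vectors. Its \emph{height} $H(W)$ is the Euclidean covolume of $W\cap\Z^N$ in
$W$, with $H(\{0\})=1$. We have $H(W)\ge1$, as $H(W)^2$ is a non-zero Gram
determinant of integer vectors. If $W$ is spanned by a rational subspace $U$ and
integer vectors $c_1,\dots,c_e$, where $e=\dim W-\dim U$, then Hadamard's
inequality gives
\begin{equation}\label{eq:hadamard}
  H(W)\le H(U)\prod_{i=1}^e\dist(c_i,U).
\end{equation}

\begin{lemma}\label{lem:height}
Let $D$ be an integer matrix with $N$ columns and Euclidean operator norm at most
$\Delta$. If $W\subseteq\R^N$ is a rational subspace containing $\ker D$, then
\[
  H(\ker D)\,H(DW)\le\Delta^{\dim DW}H(W).
\]
\end{lemma}

\begin{proof}
The orthogonal projection of $W\cap\Z^N$ to $(\ker D)^\perp$ is a lattice of rank
$\dim DW$ and covolume $H(W)/H(\ker D)$. The matrix $D$ maps it injectively to a
lattice of integer vectors spanning $DW$, and multiplies its covolume by at most
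$\Delta^{\dim DW}$.
\end{proof}

Suppose that the coordinates of $y\in\CC^n$ are subset sums of $b_1,\dots,b_m$.
This means that $y=b_1c_1+\dots+b_mc_m$ for some $c_1,\dots,c_m\in\{0,1\}^n$. We
call the real span $L$ of $c_1,\dots,c_m$ the \emph{space of the
representation}. If $y$ is real then $y\in L$. By \eqref{eq:hadamard} we have
$H(L)\le n^{(\dim L)/2}$. So, for $D$ as in Lemma~\ref{lem:height} and
$\Delta\ge1$,
\begin{equation}\label{eq:basic}
  \ker D\subseteq L\quad\text{implies}\quad H(\ker D)\le(\Delta\sqrt n)^m.
\end{equation}

For $y=(1,r,\dots,r^{n-1})$ we use the map
\begin{equation}\label{eq:D}
  D\colon\R^N\to\R^{N-1},\qquad (Dx)_i=rx_i-x_{i+1},
\end{equation}
with $N=n$. It has norm at most $2r$. Its kernel is spanned by the primitive
vector $(1,r,\dots,r^{N-1})$, and so has height at least $r^{N-1}$. Taking
logarithms to base $r$ in \eqref{eq:basic}, we obtain for all integers $r\ge2$ a
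form of Grozev's bound:
\begin{equation}\label{eq:easy}
  R_r(n)\ge\frac{n-1}{\lambda+2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The lower bound is \eqref{eq:easy}. For the upper bound, let $\ell$ be the
largest integer for which $s=r^{\ell-1}$ is at most $\sqrt n/\log^2n$. Then
$\ell=\frac12\log_rn-O(\log\log n)$. Cover the progression by
$k=\lceil n/\ell\rceil$ blocks of $\ell$ consecutive terms, allowing the last two
to overlap. Applying Lemma~\ref{lem:lines} to the first terms of the blocks
gives
\[
  R_r(n)\le k+2s(\sqrt k+s)+1=\frac n\ell+O\Bigl(\frac n{\log^2n}\Bigr).\qedhere
\]
\end{proof}

\section{Powers: growing ratio}\label{sec:growing}

We first turn Lemma~\ref{lem:lines} into a general criterion for small rank, and
use it to prove the upper bound. The lower bound comes at the end of the section.

\paragraph{Short spanning vectors.}

Write $\|\cdot\|$ for the maximum norm. We say that a sequence $y\in\CC^N$ is
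\emph{$(b,s)$-spanned} if it is a complex linear combination of at most $b$
integer vectors of norm at most $s$. The next lemma shortens such vectors by a
fixed power, at the price of one extra vector.

\begin{lemma}\label{lem:shrink}
Let $s\ge1$. Any $c_1,\dots,c_K\in\Z^N$ of norm at most $s$ lie in the span of
$K+1$ integer vectors of norm $O_K(s^{K/(K+1)})$.
\end{lemma}

\begin{proof}
Put $X=\lceil s^{1/(K+1)}\rceil+1$ and $\xi=\sum_{a=1}^KX^{-a}c_a$. Choose
$u\in\Z^N$ with $\|\xi-u\|\le1/2$, and let $z_i=\sum_{a\le i}X^{i-a}c_a$. Then
\[
  z_i-X^iu=X^i(\xi-u)-\sum_{a>i}X^{i-a}c_a .
\]
Hence $u$ and the integer vectors $z_i-X^iu$, for $1\le i\le K$, have norm at
most $X^K+2s/X$. Their span contains each $z_i$, and so each
$c_i=z_i-Xz_{i-1}$, where $z_0=0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Fix a positive integer $b$ and let $k\to\infty$. Suppose that $A$ is the set of
terms of $k$ sequences, each of which is $(b,s)$-spanned, where
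$1\le s\le k^{1/2+o(1)}$. Then $A\subseteq\Sigma(B)$ for some set $B$ of at most
$(b+o(1))k$ integer combinations of elements of $A$.
\end{lemma}

\begin{proof}
Fix $K$, and concatenate the sequences in $k'=\lceil k/K\rceil$ groups of at most
$K$. Each concatenation is $(bK,s)$-spanned. By Lemma~\ref{lem:shrink} it is also
$(b',s')$-spanned, where $b'=bK+1$ and $s'$ is an integer with $s'=o(\sqrt k)$.

Consider one concatenation $y\in\CC^N$. Let $W$ be the real span of its $b'$
vectors, and select from them a basis $v_1,\dots,v_d$ of $W$. The lattice
$W\cap\Z^N$ has a basis $g_1,\dots,g_d$ in which each $g_a$ is a combination of
$v_1,\dots,v_a$ with coefficients in $[0,1]$ (see \cite[Chapter~I]{Cassels}). In
particular $\|g_a\|\le b's'$. Write $y=\sum_a x_a(y)g_a$, and set $x_a(y)=0$ for
$d<a\le b'$. As $g_1,\dots,g_d$ extend to a basis of $\Z^N$, each $x_a(y)$ is an
integer combination of the terms of $y$. Every term of $y$ has the form
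$\sum_at_ax_a(y)$ with integers $|t_a|\le b's'$.

For each $a\le b'$ separately, apply Lemma~\ref{lem:lines} to the $k'$ numbers
$x_a(y)$, with $b's'$ in place of $s$. The $b'$ lists together represent $A$.
Their total length is at most $b'(k'+o(k))=(b+1/K+o(1))k$, and $K$ was arbitrary.
\end{proof}

\paragraph{The construction.}

A block of $j+1$ consecutive powers is $(1,r^j)$-spanned, so
Lemma~\ref{lem:transfer} already gives Theorem~\ref{thm:upper} when $\lambda$ is
an integer. Two further lemmas let us interpolate. The first provides a subspace
with a fairly short basis, whose complementary directions are spanned by integer
vectors very close to it.

\begin{lemma}\label{lem:pade}
Fix integers $0<\kappa<K$. For every positive integer $X$ there are integer
vectors $u_0,\dots,u_{K-\kappa-1},w_0,\dots,w_{\kappa-1}$ forming a basis of
$\R^K$ such that, if $E$ is the span of the $u_i$, then
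\[
  \|u_i\|=O(X^\kappa)\qquad\text{and}\qquad\dist(w_i,E)=O(X^{\kappa-K}).
\]
\end{lemma}

\begin{proof}
Identify $\R^K$ with the polynomials in $t$ of degree less than $K$, and let
$u_i=t^i(t-X)^\kappa$. Thus $E$ consists of the multiples of $(t-X)^\kappa$.

For $0\le i<\kappa$, the set $I=\{0,\dots,i\}\cup\{i+K-\kappa,\dots,K-1\}$ has
$\kappa+1$ elements. Choose integers $q_a$, not all zero and independent of $X$,
with $\sum_{a\in I}q_aa^h=0$ for $0\le h<\kappa$. Vandermonde matrices are
non-singular, so every $q_a$ is non-zero. The equations say that
$Q(z)=\sum_{a\in I}q_az^a$ is divisible by $(z-1)^\kappa$, whence
\[
  X^iQ(t/X)=\sum_{a\in I}q_aX^{i-a}t^a\in E.
\]
Let $w_i$ be the sum of the terms with $a\le i$. It has integer coefficients, and
the omitted terms have coefficients $O(X^{\kappa-K})$. Since $\deg w_i=i$ and
$\deg u_i=\kappa+i$, these vectors form a basis.
\end{proof}

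Fix $j\ge1$. For $u\in\R^K$ write
$\gamma(u)=(u,ru,\dots,r^ju)\in\R^{K(j+1)}$. The second lemma saves a whole
factor of $r$ for vectors of this form.

\begin{lemma}\label{lem:telescope}
If $u_0,\dots,u_{j-1}\in\Z^K$ have norm at most $s$, then
$\gamma(u_0),\dots,\gamma(u_{j-1})$ lie in the span of $j+1$ integer vectors of
norm at most $jr^{j-1}s$.
\end{lemma}

\begin{proof}
For $0\le p\le j$ define $c_p=(c_{p,0},\dots,c_{p,j})$ by
\[
  c_{p,a}=\sum_{i=0}^{j-1}\bigl(\one_{i<p}-\one_{i<a}\bigr)\,r^{p+a-i-1}u_i .
\]
Only indices with $\min(p,a)\le i<\max(p,a)$ contribute, and for these the
exponent of $r$ lies between $0$ and $j-1$. So $c_p$ is an integer vector of the
stated norm. For $p<j$ we have $c_{p+1,a}-rc_{p,a}=r^au_p$, that is,
$c_{p+1}-rc_p=\gamma(u_p)$.
\end{proof}

\begin{lemma}\label{lem:block}
For every positive rational $\mu\notin\Z$ there is $N$ such that $f(\mu)N$ is an
integer and, for all integers $r\ge2$, the sequence $(1,r,\dots,r^{N-1})$ is
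$(f(\mu)N,\,O_\mu(r^\mu))$-spanned.
\end{lemma}

\begin{proof}
Write $\mu=j-1+\kappa/K$ with integers $j\ge1$ and $0<\kappa<K$. After
multiplying $\kappa$ and $K$ by $j$, we may assume that $j$ divides $K-\kappa$.
Put $N=K(j+1)$ and $X=\lceil r^{1/K}\rceil$, so that both $r^{j-1}X^\kappa$ and
$r^jX^{\kappa-K}$ are $O(r^\mu)$.

Take $u_i$, $w_i$ and $E$ from Lemma~\ref{lem:pade}. Split the $u_i$ into groups
of $j$ and apply Lemma~\ref{lem:telescope} to each group. This gives a family
$\mathcal C$ of $(K-\kappa)(j+1)/j$ integer vectors of norm $O(r^\mu)$ whose span
contains $\gamma(E)$.

Each $\gamma(w_i)$ is an integer vector within distance $O(r^jX^{\kappa-K})$ of
$\gamma(E)$, and so within distance $O(r^\mu)$ of a real combination of
$\mathcal C$. Round the coefficients of that combination to integers and
subtract it from $\gamma(w_i)$. The result is an integer vector of norm
$O(r^\mu)$. Adding these $\kappa$ vectors to $\mathcal C$, we obtain
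\[
  \frac{(K-\kappa)(j+1)}{j}+\kappa
  =N\Bigl(\frac{1-\kappa/K}{j}+\frac{\kappa/K}{j+1}\Bigr)=f(\mu)N
\]
vectors whose span contains $\gamma(\R^K)$. Finally, for
$u=(1,r^{j+1},\dots,r^{(K-1)(j+1)})$ the coordinates of $\gamma(u)$ are
$1,r,\dots,r^{N-1}$ in some order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By passing to subsequences, it suffices to consider pairs $(n,r)$ with
$n\to\infty$ and $\lambda\to\lambda_0\in[0,\infty]$. If $\lambda_0=0$, the trivial
bound $R_r(n)\le n$ is enough.

Suppose $\lambda_0=\infty$, and let $\ell=\lfloor\lambda\rfloor+1=O(\log n)$.
Cover the progression by $k=\lceil n/\ell\rceil=n^{1-o(1)}$ blocks of $\ell$
consecutive terms. Each block is $(1,\sqrt n)$-spanned, so
Lemma~\ref{lem:transfer} gives $R_r(n)\le(1+o(1))k=(1+o(1))f(\lambda)n$.

Otherwise, fix a non-integral rational $\mu$ with $0<\mu<\lambda_0$, and take $N$
from Lemma~\ref{lem:block}. Cover the progression by $\lceil n/N\rceil$ blocks of
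$N$ consecutive terms. As $r^\mu\le\sqrt n$ for large $n$,
Lemma~\ref{lem:transfer} gives $R_r(n)\le(f(\mu)+o(1))n$. Now let
$\mu\to\lambda_0$.
\end{proof}

\paragraph{Shifting a representation.}

By a \emph{window} of a vector we mean a string of consecutive coordinates. The
lower bound comes from applying Lemma~\ref{lem:height} to spaces spanned by
windows.

\begin{lemma}\label{lem:shift}
Let $r\ge2$, $j\ge1$ and $n\ge j+2$ be integers with $\lambda\ge j-1$. Then
\[
  j(j+1)R_r(n)\ge(2j-\lambda)n-j\lambda-(j+1)n\log_r2 .
\]
\end{lemma}

\begin{proof}
Let $L$ be the space of a representation of $(1,r,\dots,r^{n-1})$ by $m=R_r(n)$
numbers, and put $\eta=n\log_r2$. For $1\le i\le j+1$ let
$W_i\subseteq\R^{n-i+1}$ be the span of all windows of length $n-i+1$ of vectors
in $L$. Write
\[
  d_i=\dim W_i,\qquad h_i=\log_rH(W_i).
\]
Each vector has $i$ such windows, so $d_i\le\min(im,n)$. As $W_1=L$, we have
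$h_1\le\lambda d_1$.

Let $U_i=DW_i$, where $D$ is the map \eqref{eq:D} with $N=n-i+1$. The space $W_i$
contains $(1,r,\dots,r^{n-i})$, which spans $\ker D$. Hence $\dim U_i=d_i-1$, and
Lemma~\ref{lem:height} gives
\begin{equation}\label{eq:down}
  0\le\log_rH(U_i)\le h_i+(d_i-1)-(n-i)+\eta .
\end{equation}

Now let $i\le j$. For $c\in L$, denote its windows of length $n-i$ by
$c^{0},\dots,c^{i}$, from left to right. Then $U_i$ is spanned by the vectors
$rc^{a}-c^{a+1}$ with $c\in L$ and $0\le a<i$. Therefore $U_i\subseteq W_{i+1}$
and
\[
  c^{a}\equiv r^ac^{0}\pmod{U_i}\qquad\text{for }0\le a\le i.
\]
This has two consequences. First, $W_{i+1}$ is spanned by $U_i$ and the vectors
$c^0$ with $c\in L\cap\{0,1\}^n$. Second, each of these vectors satisfies
\[
  \dist(c^0,U_i)=r^{-i}\dist(c^i,U_i)\le r^{-i}\sqrt n=r^{\lambda-i}.
\]
Choose $d_{i+1}-d_i+1$ of them that form a basis of $W_{i+1}/U_i$. By
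\eqref{eq:hadamard},
\[
  h_{i+1}\le\log_rH(U_i)+(\lambda-i)(d_{i+1}-d_i+1).
\]
Together with \eqref{eq:down}, this yields
\[
  h_{i+1}-h_i\le(\lambda-i)(d_{i+1}-d_i)+d_i-n+\lambda-1+\eta .
\]
We sum over $1\le i\le j$, using $h_1\le\lambda d_1$ and the identity
\[
  \lambda d_1+\sum_{i=1}^j(\lambda-i)(d_{i+1}-d_i)
  =\sum_{i=1}^jd_i+(\lambda-j)d_{j+1}.
\]
Substituting the resulting bound on $h_{j+1}$ into \eqref{eq:down} with $i=j+1$,
we find
\[
  0\le2\sum_{i=1}^jd_i+(\lambda-j+1)d_{j+1}-(j+1)n+j\lambda+(j+1)\eta .
\]
The first term is at most $j(j+1)m$. The second is at most $(\lambda-j+1)n$,
because $\lambda\ge j-1$. Rearranging completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By passing to subsequences, we may assume that $\lambda$ either tends to infinity
or is bounded. In the first case $f(\lambda)=(1+o(1))/\lambda$, and
\eqref{eq:easy} suffices. In the second case $r\to\infty$, and $f(\lambda)$ is
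bounded away from zero. Lemma~\ref{lem:shift} with $j=\lfloor\lambda\rfloor+1$
then gives
\[
  R_r(n)\ge f(\lambda)n-1-n\log_r2=(1-o(1))f(\lambda)n.\qedhere
\]
\end{proof}

\section{Factorials}\label{sec:factorial}

When the ratios vary, the shifting argument is unavailable, and we can do better
by coupling two triples whose ratios differ by about $\sqrt n$.

\begin{lemma}\label{lem:six}
Let $p<p'<q<q'$ be positive integers and let $y,z\in\CC$. Then the sequence
$(y,\,py,\,pp'y,\,z,\,qz,\,qq'z)$ is $(4,s)$-spanned, where
\[
  s=\max\Bigl(q'-p,\ \frac q{q-p'}\Bigr).
\]
\end{lemma}

\begin{proof}
The sequence lies in the four-dimensional space of vectors
$(a_0,a_1,a_2,b_0,b_1,b_2)$ satisfying
\[
  a_2=(p'a_1-qb_0)+b_1,\qquad b_2=a_1-(pa_0-q'b_1).
\]
For positive integers $P<Q$, put $h=\lfloor P/(Q-P)\rfloor$. The pairs
$(a,b)=(1,1)$ and $(a,b)=(h+1,h)$ are linearly independent, and both satisfy
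$|Pa-Qb|\le Q-P$.

Take $(a_1,b_0)$ to be either pair for $(P,Q)=(p',q)$, with $a_0=b_1=0$. Then take
$(a_0,b_1)$ to be either pair for $(P,Q)=(p,q')$, with $a_1=b_0=0$. This gives four
independent integer vectors in our space. In both cases $Q-P\le q'-p$ and
$h+1\le 1+p'/(q-p')=q/(q-p')$, so all four have norm at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
Write $y_i=r_1\dotsm r_i$ and $w=\lceil\sqrt n\rceil$. Divide $\{1,\dots,n\}$ into
intervals of length $6w$, with fewer than $6w$ indices left over. Discard each
interval across which $r_i$ increases by more than $r_n(\log n)/\sqrt n$. There
are at most $\sqrt n/\log n$ of these. So only $o(n)$ indices are left over or
discarded, and we put the corresponding $y_i$ directly into $B$.

Split each remaining interval into $2w$ consecutive triples. Pair each triple
$(y_i,y_{i+1},y_{i+2})$ in its first half with the triple $3w$ places later. Such
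a pair has the form in Lemma~\ref{lem:six}, with
\[
  (p,p',q,q')=(r_{i+1},\,r_{i+2},\,r_{i+3w+1},\,r_{i+3w+2}).
\]
Here $q-p'\ge3w-1\ge\sqrt n$ and $q'-p\le r_n(\log n)/\sqrt n$. We thus have
$(1/6-o(1))n$ sequences, each $(4,n^{1/2+o(1)})$-spanned, and
Lemma~\ref{lem:transfer} gives the upper bound.

The lower bound is due to Grozev \cite{Grozev}, and also follows from
\eqref{eq:basic}. Indeed, the map $(Dx)_i=r_{i+1}x_i-x_{i+1}$ has norm at most
$2r_n$. Its kernel is spanned by the primitive vector $(y_i/y_1)_{i\le n}$, whose
last coordinate is at least $n!$. So a representation by $m$ numbers forces
$n!\le(2r_n\sqrt n)^m$, and hence $m\ge(2/3-o(1))n$.
\end{proof}

\section{Powers: algebraic ratio}\label{sec:algebraic}

Let $P(t)=\sum_{a=0}^dp_at^a$ be the primitive minimal polynomial of $\alpha$, and
put $M=M(\alpha)>1$. For $N>d$ define $D\colon\R^N\to\R^{N-d}$ by
$(Dx)_i=\sum_ap_ax_{i+a}$. Its kernel $V_N$ is the $d$-dimensional space of
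sequences obeying the recurrence with characteristic polynomial $P$.

We use two classical facts. One is that $H(W)=H(W^\perp)$ for every rational
subspace $W$ \cite{Schmidt}. The other is Szeg\H o's limit theorem \cite{GS}: if
$\varphi\ge0$ is a function on $\R/\Z$ such that $\varphi$ and $\log\varphi$ are
integrable, and $T_N$ is the $N\times N$ Toeplitz matrix of its Fourier
coefficients, then $(\det T_N)^{1/N}\to\exp\int_0^1\log\varphi$.

\begin{lemma}\label{lem:recurrence}
As $N\to\infty$ we have $H(V_N)=M^{N+o(N)}$, and $V_N$ is spanned by $d$ integer
vectors of norm at most $M^{N/d+o(N)}$.
\end{lemma}

\begin{proof}
By Gauss's lemma, the rows of $D$ form a basis of the lattice
$V_N^\perp\cap\Z^N$. So $H(V_N)^2=\det(DD^{\mathsf T})$. This is a Toeplitz
determinant of order $N-d$ for $\varphi(\theta)=|P(e^{2\pi i\theta})|^2$, which
gives the first claim.

By Minkowski's theorem, $V_{N+d-1}$ contains a non-zero integer vector $c$ of norm
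at most $\sqrt d\,H(V_{N+d-1})^{1/d}$. Its $d$ windows of length $N$ lie in $V_N$,
and we claim that they are independent. Extend $c$ to an infinite sequence by the
recurrence, so that $P(S)c=0$, where $S$ is the shift. A dependence would give a
non-zero rational polynomial $Q$ of degree less than $d$ for which $Q(S)c$ begins
with $N$ zeros. As $Q(S)c$ obeys the recurrence, it would vanish identically.
But $P$ is irreducible, so $P$ and $Q$ are coprime, and this forces $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $N=\lfloor d\log n/(2\log M)\rfloor$, and cover the progression by
$k=\lceil n/N\rceil=n^{1-o(1)}$ blocks of $N$ consecutive terms. Each block obeys
the recurrence, so it is $(d,n^{1/2+o(1)})$-spanned by
Lemma~\ref{lem:recurrence}. Lemma~\ref{lem:transfer} gives
$R_\alpha(n)\le(d+o(1))k$, which is the upper bound.

Conversely, let $L$ be the space of a representation of
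$(1,\alpha,\dots,\alpha^{n-1})$ by $m$ numbers. A rational vector orthogonal to
$L$ lists the coefficients of a polynomial that vanishes at $\alpha$, and so is a
multiple of $P$. Hence $L^\perp\subseteq V_n^\perp$, that is, $V_n\subseteq L$.
Now \eqref{eq:basic} with $\Delta=\sum_a|p_a|$ gives
$M^{n+o(n)}\le(\Delta\sqrt n)^m$, which is the lower bound.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

\paragraph{The second term.}

The lower bound in Theorem~\ref{thm:fixed} has error $O(n/\log^2n)$. The upper
bound loses a further factor of $\log\log n$, because the multipliers in
Lemma~\ref{lem:lines} have to stay somewhat below $\sqrt n$.

\begin{question}
What is the order of magnitude of $R_2(n)-2n/\log_2n$?
\end{question}

\paragraph{Other sequences.}

Theorems~\ref{thm:lower} and~\ref{thm:factorial} show that the growth rate of a
sequence does not determine its rank asymptotically, even when each term divides
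the next. For a fixed positive integer $a$, Grozev \cite{Grozev} proved that
$\{(i!)^a:1\le i\le n\}$ has rank at least $(2a/(2a+1)-o(1))n$. We have shown
that this is sharp for $a=1$.

\begin{question}
Is the constant $2a/(2a+1)$ sharp for every positive integer $a$?
\end{question}

\end{document}
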